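\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PO}{\Psi_{\mathrm{O}}}
\newcommand{\PI}{\Psi_{\mathrm{I}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{choices}[theorem]{Choice}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Heavy particles in rough flows: a short proof]{A short proof of ergodicity and moment bounds for heavy particles in rough turbulent flows}
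\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a reflected stochastic differential equation for the relative motion of two heavy particles in a planar random flow with H\"older exponent $h\in(0,1)$. Herzog and Nguyen proved that, if the two noise intensities are nearly equal, the solution is nonexplosive and geometrically ergodic, with stationary velocity moments of every order below $2/h$. We give a short proof of their theorem, based on one explicit $C^2$ Lyapunov function and a coupling at the reflecting boundary. The proof needs no relation between the noise intensities, so it covers the physical model for every $h\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we revisit a model for two inertial particles carried by a spatially rough random velocity field. Inertia allows such particles to come very close to one another while their relative speed remains appreciable. These near collisions are expected to give the rescaled relative velocity a power-law tail, with an exponent set by the roughness of the field. The corresponding moment bounds were proved by Herzog and Nguyen~\cite{HN}. Our aim is to obtain their theorem by a direct calculation.

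\subsection{The equations}
In the variables of Bec, Cencini and Hillerbrand~\cite{BCH}, the system studied in~\cite{HN} is
\begin{equation}\label{eqn:xyz}
\begin{aligned}
\dd x_t&=-\gamma x_t\,\dd t-\frac{hx_t^2-y_t^2}{z_t}\,\dd t+\sqrt{2\kappa_1}\,\dd W^1_t,\\
\dd y_t&=-\gamma y_t\,\dd t-(1+h)\frac{x_ty_t}{z_t}\,\dd t+\sqrt{2\kappa_2}\,\dd W^2_t,\\
\dd z_t&=(1-h)x_t\,\dd t-\dd k_t.
\end{aligned}
\end{equation}
Here $h$ is the H\"older exponent of the flow, $\rho=z^{1/(1-h)}$ is the distance between the particles, and $\rho^hx$ and $\rho^hy$ are the longitudinal and transverse components of their relative velocity. The term $\dd k_t$ reflects $z_t$ downward at $z=1$. The physical model has $\gamma=1$ and $\kappa_2=(1+2h)\kappa_1$.

\subsection{History and results}
Without noise, \eqref{eqn:xyz} has solutions on the negative $x$-axis that blow up in finite time. For smooth flows, where $h=1$ and $z\equiv1$, Gaw\c{e}dzki, Herzog and Wehr~\cite{GHW} showed that noise removes this instability. Related planar systems were treated in~\cite{AKM,BHW,HM}. The method developed in~\cite{AKM,HM} divides the phase space into regions and propagates a Lyapunov function from one to the next by solving boundary value problems.

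For rough flows, a stationary density of order $|x|^{-1-2/h}$ as $x\to-\infty$ was predicted in~\cite{BCH}. Herzog and Nguyen proved geometric ergodicity and finiteness of all moments of order below $2/h$, provided $|\kappa_1/\kappa_2-1|$ is small. In the physical model this forces $h$ to be small, and they left the general case open. Their proof, the only one we know of, propagates two functions through four outer regions. It then estimates Laplace transforms of exit times, controls the interfaces with a generalized It\^o--Tanaka formula, and balances the result against an inner function. The outer construction is repeated with new exponents to obtain the moments.

We also rely on a Lyapunov function and Harris' theorem. Our function, however, has an inner and an outer part that are each given by one formula on the whole space, and each satisfies a drift inequality by itself. No patching or balancing is needed, and the same function gives nonexplosion, ergodicity and the moments. The calculation is valid for all $\kappa_1,\kappa_2>0$.

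Several ingredients come from earlier work. From~\cite{HN} we take the velocity scale $z^{1/3}$, the use of a term linear in $z$ to correct the sign at the boundary, and the description of near collisions by an unstable Ornstein--Uhlenbeck process, which goes back to~\cite{AKM,HM}. Our inner function is a negative power of a quadratic expression, a classical device for proving instability of linear equations~\cite{Kh}.

\subsection{Remarks on the reflection}
Since no noise acts on $z$, minorization is obtained in~\cite{HN} from H\"ormander's theorem and a support theorem for reflected diffusions. We use the boundary instead. A path pushed against $\{z=1\}$ forgets its initial height, so only the two noisy coordinates have to be steered. We steer them by a Girsanov shift, a standard coupling technique; see~\cite{HMS} and the references there.

\subsection{Organization of paper}
Section~\ref{sec:main} states the main theorem and the two propositions behind it, and Section~\ref{sec:heur} motivates our formulas. Minorization is proved in Section~\ref{sec:minor}. The Lyapunov function is defined in Section~\ref{sec:def} and estimated in Section~\ref{sec:bounds}. Section~\ref{sec:proof} completes the proof.

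\section{Notation, Setting and Main Results}\label{sec:main}

Fix arbitrary parameters
\[
\gamma>0,\qquad h\in(0,1),\qquad \kappa_1>0,\qquad\kappa_2>0,
\]
and a standard planar Brownian motion $W=(W^1,W^2)$. A solution of~\eqref{eqn:xyz} is a continuous adapted pair $(\xbf_t,k_t)$, where $\xbf_t=(x_t,y_t,z_t)$ lies in $\dom=\RR^2\times(0,1]$ and $k_t$ is nondecreasing, starts at $0$, and grows only when $z_t=1$. For $R\ge1$, put
\[
r=\sqrt{x^2+y^2},\qquad \dom_R=\{\xbf\in\dom: r\le R,\ z\ge1/R\},\qquad \tau_R=\inf\{t\ge0:\xbf_t\notin\dom_R\}.
\]
Equations with Lipschitz coefficients and normal reflection in a half-space have pathwise unique strong solutions, and these are Markov~\cite{Pi,Ta}. By truncation, \eqref{eqn:xyz} has a unique solution up to the explosion time $\tau=\lim_{R\to\infty}\tau_R$.

\begin{proposition}\label{prop:ne}
For every $\xbf\in\dom$, we have $\P_\xbf\{\tau<\infty\}=0$.
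\end{proposition}

We may therefore define the Markov semigroup $\PP_tf(\xbf)=\E_\xbf f(\xbf_t)$, with kernels $\PP_t(\xbf,\cdot)$. Write $\|f\|_\Psi=\sup_\dom|f|/(1+\Psi)$ and $\pi(f)=\int f\,\dd\pi$.

\begin{theorem}\label{thm:main}
For all parameters as above, the following hold.
\begin{itemize}
\item[(a)] The semigroup $\PP_t$ has exactly one invariant probability measure $\pi$.
\item[(b)] There are $\Psi\in C(\dom;[1,\infty))$, $C_*>0$ and $\rho_*\in(0,1)$ such that
\[
\|\PP_tf-\pi(f)\|_\Psi\le C_*\rho_*^t\,\|f-\pi(f)\|_\Psi
\]
whenever $t\ge0$ and $f$ is measurable with $\|f\|_\Psi<\infty$.
\item[(c)] We have $\pi(r^\lambda)<\infty$ for every $0<\lambda<2/h$.
\end{itemize}
\end{theorem}

\begin{remark}
These are Proposition~2.1 and Theorem~2.3 of~\cite{HN}, without the hypothesis $|\kappa_1/\kappa_2-1|<c_*$. Like that paper, we do not prove the conjectured optimality of the exponent $2/h$.
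\end{remark}

The interior generator of~\eqref{eqn:xyz} splits into transport, diffusion and friction as
\[
\LL=z^{-1}\T+\Delta_\kappa-\gamma\D,
\]
where
\[
\T=(y^2-hx^2)\partial_x-(1+h)xy\,\partial_y+(1-h)xz\,\partial_z,\qquad
\Delta_\kappa=\kappa_1\partial_x^2+\kappa_2\partial_y^2,\qquad
\D=x\partial_x+y\partial_y.
\]
Both results above will follow from the next two propositions. Nonexplosion uses only the first.

\begin{proposition}[Lyapunov function]\label{prop:Lyap}
Let $\frac{3}{2h}\le\lambda<\frac2h$. There are $\Psi\in C^2(\dom;[1,\infty))$ and constants $c_0,D>0$ such that
\begin{itemize}
\item[(a)] $\Psi_R:=\inf_{\dom\setminus\dom_R}\Psi\to\infty$ as $R\to\infty$;
\item[(b)] $\partial_z\Psi\ge0$ on $\{z=1\}$;
\item[(c)] $\LL\Psi\le-\Psi-c_0r^\lambda+D$ on $\dom$.
\end{itemize}
\end{proposition}

\begin{proposition}[Pairwise minorization]\label{prop:minor}
For every $R\ge1$ there is $c_R>0$ such that
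\[
|\PP_1(\xbf,E)-\PP_1(\xbf',E)|\le1-c_R
\]
for all $\xbf,\xbf'\in\dom_R$ and all Borel sets $E\subset\dom$.
\end{proposition}

Below, $c$ and $C$ are positive constants whose values may vary. They, and the constants implicit in $O(\cdot)$, depend only on $\gamma,h,\kappa_1,\kappa_2,\lambda$.

\section{Heuristics}\label{sec:heur}

This section is motivation only and is not used in the proofs. The operator $z^{-1}\T$ describes motion of the separation vector along a straight line at constant speed $\rho^hr$. The particles could meet in two ways, and we use one function for each.

First, their distance and speed could vanish together. To exclude this, we look for a measure $F$ of the size of both whose logarithm has positive drift. Transport and diffusion balance when $r$ is of order $z^{1/3}$. We therefore modify the squared speed $\rho^{2h}r^2$ on that scale, taking $F=\rho^{2h}((x+\sigma)^2+y^2+\sigma^2)$ with $\sigma$ proportional to $z^{1/3}$. The shift in $x$ rewards outward motion.

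Second, they could collide head-on, which corresponds to the negative $x$-axis. Near that axis, and after the generator is divided by $r/z$, the variable $\eta=y\sqrt{|x|/z}$ has approximate generator $\kappa_2\partial_\eta^2+m\eta\partial_\eta$, where $m=\frac32+h$. The Gaussian $e^{-m\eta^2/(2\kappa_2)}$ is an eigenfunction of this operator with eigenvalue $-m$, and so, asymptotically, is $1/|\eta|$. Meanwhile the weight $r^{\lambda+1/2}z^{1/2}$ grows at rate $m-(2-h\lambda)$. Its product with either function thus decays when $\lambda<2/h$. To get a global formula, we replace $\eta^2/2$ by $r^2(r+x)/z$, which agrees with it to leading order near the axis.

\section{Minorization}\label{sec:minor}

\begin{proof}[Proof of Proposition~\ref{prop:minor}]
Let $\Sigma=\operatorname{diag}(\sqrt{2\kappa_1},\sqrt{2\kappa_2})$ and $M=4R^3+2/(1-h)$. The event $\Omega_0=\{\sup_{t\le1}|\Sigma W_t|\le R\}$ has probability $p>0$. Given $\xbf=(x,y,z)\in\dom_R$, define $\tilde\xbf_t=(\tilde x_t,\tilde y_t,\tilde z_t)$ for $t\in[0,1]$ by
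\begin{gather*}
(\tilde x_t,\tilde y_t)=(1-t)(x,y)+t(M,0)+\Sigma W_t,\qquad \zeta_t=z+(1-h)\int_0^t\tilde x_s\,\dd s,\\
\tilde z_t=\zeta_t-\max_{s\le t}(\zeta_s-1)^+=\min\Big\{\zeta_t,\ 1+\min_{s\le t}(\zeta_t-\zeta_s)\Big\}.
\end{gather*}
Thus $\tilde z$ is the Skorokhod reflection of $\zeta$ at $1$. On $\Omega_0$ we have $\tilde x_t\ge Mt-2R$, so for $s\le t\le1$,
\[
\zeta_t-\zeta_s\ge-\frac{2R^2}{M}\ge-\frac1{2R},\qquad
\zeta_1-\zeta_s\ge(1-h)(1-s)\Big(\frac M2-2R\Big)\ge1-s.
\]
The first bound gives $\tilde z_t\ge1/(2R)$, and the second gives $\tilde z_1=1$. Hence, on $\Omega_0$, the path $\tilde\xbf$ stays in $\dom_{M+2R}$ and ends at
\[
Y=\big((M,0)+\Sigma W_1,\,1\big),
\]
which does not depend on $\xbf$.

Let $b$ be the drift of the first two equations in~\eqref{eqn:xyz}, let $\tilde\tau$ be the exit time of $\tilde\xbf$ from $\dom_{M+2R}$, and set
\[
\theta_t=\Sigma^{-1}\big(b(\tilde\xbf_t)-(M-x,-y)\big)\mathbf 1\{t<\tilde\tau\},\qquad
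Z=\exp\Big(\int_0^1\theta_t\cdot\dd W_t-\frac12\int_0^1|\theta_t|^2\,\dd t\Big).
\]
There is a constant $K$, independent of $\xbf\in\dom_R$, with $|\theta_t|^2\le K$. In particular, $\E Z^{-1}\le e^K$. By Girsanov's theorem, $\tilde W_t=W_t-\int_0^t\theta_s\,\dd s$ is a Brownian motion under $Z\,\dd\P$. Up to time $\tilde\tau\wedge1$, the path $\tilde\xbf$ solves~\eqref{eqn:xyz} driven by $\tilde W$. Uniqueness and the Cauchy--Schwarz inequality now give
\[
\PP_1(\xbf,E)\ge\E\big[Z\,\mathbf 1_{\Omega_0\cap\{Y\in E\}}\big]\ge e^{-K}\,\P\big(\Omega_0\cap\{Y\in E\}\big)^2 .
\]
The last probability is at least $p/2$ for $E$ or for its complement. With $c_R=e^{-K}p^2/4$, it follows that either $\PP_1(\cdot,E)\ge c_R$ on all of $\dom_R$, or $\PP_1(\cdot,E)\le1-c_R$ on all of $\dom_R$. Each alternative proves the claim.
\end{proof}

\section{Lyapunov definition}\label{sec:def}

\begin{choices}\label{choice}
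Fix $\frac3{2h}\le\lambda<\frac2h$. With $\kappa_-=\min\{\kappa_1,\kappa_2\}$ and $\kappa_+=\max\{\kappa_1,\kappa_2\}$, let
\[
\alpha=\frac{1+2h}{3}<1,\qquad \delta=\frac{\kappa_-}{2\kappa_+},\qquad m=\frac32+h,\qquad \eps=2-h\lambda\in\Big(0,\frac12\Big].
\]
\end{choices}

\subsection{The inner part}
Define
\begin{equation}\label{def:inner}
\sigma=\Big(\frac{(\kappa_1+\kappa_2)z}{2\alpha}\Big)^{1/3},\qquad Q=(x+\sigma)^2+y^2+\sigma^2,\qquad F=z^{\frac{2h}{1-h}}Q,\qquad \PI=F^{-\delta}.
\end{equation}
The function $\PI$ is smooth. Since $Q\ge\sigma^2$, it is bounded on $\{z\ge z_0\}$ for each $z_0>0$.

\subsection{The outer part}
For $\xi\ge0$, let
\[
g_1(\xi)=(1+\xi)^{-1/2},\qquad g_2(\xi)=e^{-m\xi/\kappa_2},\qquad G=g_1+Ag_2,
\]
where $A>0$ is so large that
\begin{equation}\label{cond:A}
(1+m+\kappa_2)\,g_1^3\le\frac\eps2\,G\quad\text{on }[0,\infty).
\end{equation}
Such an $A$ exists because $g_1^3=o(g_1)$ at infinity and $g_2$ is bounded below by a positive constant on bounded intervals. Define
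\begin{equation}\label{def:outer}
\ell=r+x,\qquad \xi=\frac{r^2\ell}{z},\qquad w=r^{\lambda+1/2}z^{1/2},\qquad \PO=w\,G(\xi).
\end{equation}
Since $\lambda+\frac12>2$ and $\xi=(r^3+r^2x)/z$, the function $\PO$ is $C^2$ on $\dom$, including at $r=0$. For $r\ge1$ we have $1+\xi\le3r^3/z$, and therefore
\begin{equation}\label{ineq:lower}
\PO\ge\tfrac12\,r^{\lambda-1}z\qquad(r\ge1).
\end{equation}

\subsection{Definition of $\Psi$}
\begin{definition}\label{def:Psi}
With $B$ the constant of Lemma~\ref{lem:inner} below, set
\[
\Psi=1+\PI+\PO+Bz.
\]
\end{definition}

\section{Lyapunov bounds}\label{sec:bounds}

Write $\Gamma(f,g)=\kappa_1\partial_xf\,\partial_xg+\kappa_2\partial_yf\,\partial_yg$. From the definition of $\T$ and the identity $y^2=\ell(r-x)$, we have, for $r>0$,
\begin{equation}\label{eqn:T}
\T r=-hxr,\qquad \T z=(1-h)xz,\qquad \T\ell=\big(r-(1+h)x\big)\ell.
\end{equation}

\subsection{Bounds for the inner part}

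\begin{lemma}\label{lem:inner}
We have $\LL\PI\le-\PI+C$ on $\dom$. Moreover, there is $B>0$ such that $\partial_z\PI\ge-B$ on $\{z=1\}$.
\end{lemma}

\begin{proof}
Since $Q=r^2+2\sigma x+2\sigma^2$, $\T\sigma=\frac{1-h}3x\sigma$ and $\alpha=h+\frac{1-h}3$,
\begin{align*}
z^{-\frac{2h}{1-h}}\,\T F&=2hxQ-2hxr^2+2\sigma(y^2-hx^2)+\tfrac{1-h}{3}x\sigma(2x+4\sigma)\\
&=2\alpha\sigma(x^2+2\sigma x)+2\sigma y^2.
\end{align*}
By the choice of $\sigma$, we have $z\Delta_\kappa Q=2(\kappa_1+\kappa_2)z=4\alpha\sigma^3$. Adding the two identities and using $\alpha<1$,
\[
z^{-\frac{2h}{1-h}}(\T+z\Delta_\kappa)F=2\alpha\sigma(x^2+2\sigma x+2\sigma^2)+2\sigma y^2\ge2\alpha\sigma Q.
\]
Also $3Q-\D Q=(x+2\sigma)^2+y^2+2\sigma^2\ge0$ and $2\alpha\sigma/z=(\kappa_++\kappa_-)/\sigma^2$. Thus
\[
\frac{\LL F}{F}\ge\frac{\kappa_++\kappa_-}{\sigma^2}-3\gamma,
\qquad\text{while}\qquad
\frac{\Gamma(F,F)}{F^2}\le\frac{4\kappa_+(Q-\sigma^2)}{Q^2}\le\frac{\kappa_+}{\sigma^2},
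\]
the last step being $(Q-2\sigma^2)^2\ge0$. As $\delta\kappa_+=\kappa_-/2$, the chain rule yields
\[
\LL\PI=-\delta\Big(\frac{\LL F}{F}-(1+\delta)\frac{\Gamma(F,F)}{F^2}\Big)\PI\le-\delta\Big(\frac{\kappa_-}{2\sigma^2}-3\gamma\Big)\PI.
\]
The right-hand side is at most $-\PI$ for $z$ below some $z_0>0$, and $\PI$ is bounded for $z\ge z_0$. This proves the first claim.

For the second, note that
\[
z\,\partial_z\log F=\frac{2h}{1-h}+\frac{2\sigma(x+\sigma)+2\sigma^2}{3Q}\le\frac{2h}{1-h}+1.
\]
Hence $\partial_z\PI=-\delta\PI\,\partial_z\log F$ is bounded below on $\{z=1\}$.
\end{proof}

\subsection{Bounds for the outer part}

\begin{lemma}\label{lem:outer}
On $\dom$, we have $\partial_z\PO\ge0$ and $\LL\PO\le-\PO-\frac\eps8r^\lambda+C$.
\end{lemma}

\begin{proof}
Since $G'<0$, we have $z\partial_z\PO=w(\frac12G-\xi G')\ge0$. For the second claim we may assume $r>0$, by continuity.

Let $g$ be $g_1$ or $g_2$, evaluated at $\xi$. In both cases
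\begin{equation}\label{ineq:g}
g+\xi|g'|+\xi^2|g''|\le Cg_1.
\end{equation}
By~\eqref{eqn:T}, $\T w=(\eps-m)xw$ and $\T\xi=(\ell-2mx)\xi$. The transport and friction terms are therefore
\[
\T(wg)=w\big[\eps xg+\ell\xi g'-mx(g+2\xi g')\big],\qquad
\D(wg)=w\big[(\lambda+\tfrac12)g+3\xi g'\big]=O(wg_1).
\]
For the diffusion term, differentiation of $z\xi=r^3+r^2x$ gives
\[
z\partial_x\xi=\ell(2\ell-r),\qquad z\partial_y\xi=y(r+2\ell),\qquad z\partial_x^2\xi=\frac{3\ell^2}r,\qquad z\partial_y^2\xi=r+2\ell+\frac{3y^2}r.
\]
Because $0\le\ell\le2r$, $y^2=\ell(2r-\ell)$ and $\ell/z=\xi/r^2$, it follows that, everywhere on $\{r>0\}$,
\[
\Delta_\kappa\xi=\frac{\kappa_2r}z+O\Big(\frac\xi{r^2}\Big),\qquad
\Gamma(\xi,\xi)=\frac{2\kappa_2r\xi}z+O\Big(\frac{\xi^2}{r^2}\Big),\qquad
\Gamma(w,\xi)=O\Big(\frac{w\xi}{r^2}\Big).
\]
Insert these and $\Delta_\kappa w=O(w/r^2)$ into
\[
\Delta_\kappa(wg)=g\Delta_\kappa w+2g'\Gamma(w,\xi)+wg'\Delta_\kappa\xi+wg''\Gamma(\xi,\xi).
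\]
Collecting the three parts of $\LL$ and using~\eqref{ineq:g}, we obtain
\begin{equation}\label{eqn:Lwg}
\LL(wg)=\frac wz\,\Lambda g+O\big((1+r^{-2})\,wg_1\big),
\end{equation}
where
\[
\Lambda g=\eps xg+\ell\xi g'-mx(g+2\xi g')+\kappa_2r(g'+2\xi g'').
\]

For $g_1$ we have $2\xi g_1'=g_1^3-g_1$ and $g_1'+2\xi g_1''=g_1^3-\frac32g_1^5$. Since $\eps\le\frac12$,
\[
\Lambda g_1\le\big(\eps x-\tfrac12\ell\big)g_1+\big(\tfrac12\ell-mx+\kappa_2r\big)g_1^3\le-\eps rg_1+(1+m+\kappa_2)\,rg_1^3.
\]
For $g_2$ we have $\kappa_2(g_2'+2\xi g_2'')=-m(g_2+2\xi g_2')$, so that
\[
\Lambda g_2=-\eps rg_2+\ell\big[(\eps-m)g_2+(1-2m)\xi g_2'\big]=-\eps rg_2+O(zr^{-2}g_1).
\]
Here we used $\ell=z\xi/r^2$ and the exponential decay of $g_2$. Substituting both estimates into~\eqref{eqn:Lwg} and applying~\eqref{cond:A} gives
\begin{equation}\label{ineq:outer}
\LL\PO\le\Big(-\frac{\eps r}{2z}+C(1+r^{-2})\Big)\PO.
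\end{equation}

Choose $r_0\ge1$ with $\eps r_0/4\ge2C+1$, where $C$ is as in~\eqref{ineq:outer}. For $r\ge r_0$, the bounds $z\le1$ and~\eqref{ineq:lower} yield
\[
\LL\PO\le-\PO-\frac{\eps r}{4z}\PO\le-\PO-\frac\eps8r^\lambda.
\]
For $r\le r_0$, both $r^\lambda$ and $(1+r^{-2})\PO$ are bounded, since $\PO\le(1+A)r^{\lambda+1/2}$ and $\lambda+\frac12>2$. So the claim follows from~\eqref{ineq:outer} there as well.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lyap}]
Take $\Psi$ from Definition~\ref{def:Psi}. Lemmas~\ref{lem:inner} and~\ref{lem:outer} give (b). Since $\LL z=(1-h)x\le r$, they also give
\[
\LL\Psi\le-\Psi-\frac\eps8r^\lambda+Br+C.
\]
As $\lambda>1$, this proves (c) with $c_0=\eps/16$.

For (a), we show that each set $\{\Psi\le L\}$ lies in some $\dom_R$. On this set $F\ge L^{-1/\delta}$. Since $Q\le C\max\{r,1\}^2$, there is $c_L>0$ with
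\begin{equation}\label{ineq:z}
z\ge c_L\max\{r,1\}^{1-1/h}.
\end{equation}
If $r\ge1$, then~\eqref{ineq:lower} gives $L\ge\frac12c_Lr^{\lambda-1/h}$. Because $\lambda>1/h$, this bounds $r$, and then~\eqref{ineq:z} bounds $z$ away from $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ne} and Theorem~\ref{thm:main}]
Fix $\lambda$ and $\Psi$ as in Proposition~\ref{prop:Lyap}, and apply It\^o's formula to $e^t\Psi(\xbf_t)$. The reflection contributes $-e^t\partial_z\Psi(\xbf_t)\,\dd k_t\le0$, so
\[
\E_\xbf\big[e^{t\wedge\tau_R}\Psi(\xbf_{t\wedge\tau_R})\big]+c_0\,\E_\xbf\int_0^{t\wedge\tau_R}e^sr_s^\lambda\,\dd s\le\Psi(\xbf)+D(e^t-1).
\]
In particular, $\P_\xbf\{\tau_R\le t\}\le(\Psi(\xbf)+De^t)/\Psi_R\to0$ as $R\to\infty$. This proves Proposition~\ref{prop:ne}. Fatou's lemma then gives
\begin{equation}\label{ineq:drift}
\PP_t\Psi\le e^{-t}\Psi+D,\qquad c_0\int_0^1\PP_s(r^\lambda)\,\dd s\le\Psi+De.
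\end{equation}

We use Harris' theorem in the following form \cite[Theorem~1.5]{HMS}.
\begin{quote}
\emph{Let a Markov semigroup satisfy $\PP_t\Psi\le e^{-t}\Psi+D$ for all $t\ge0$, where $\Psi\ge0$ is finite and measurable. Suppose that, for each $L$, the supremum of $|\PP_1(\xbf,E)-\PP_1(\xbf',E)|$ over measurable $E$ and $\xbf,\xbf'\in\{\Psi\le L\}$ is less than $1$. Then there is a unique invariant probability measure $\pi$, and $\nu_t^\xbf=\PP_t(\xbf,\cdot)-\pi$ has total variation at most $Ce^{-ct}(1+\Psi(\xbf))$ for some $C,c>0$ and all $t$ and $\xbf$.}
\end{quote}
The hypotheses hold by~\eqref{ineq:drift}, Proposition~\ref{prop:Lyap}(a) and Proposition~\ref{prop:minor}. This proves (a). Moreover, $\pi(\Psi\wedge n)=\lim_{t\to\infty}\PP_t(\Psi\wedge n)(\xbf)\le D$ for every $n$, so $\pi(\Psi)\le D$.

For (b), we may assume $\pi(f)=0$ and $\|f\|_\Psi=1$. Then $|\PP_tf|\le1+D+e^{-t}\Psi$ and $\pi(\PP_tf)=0$. Hence
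\begin{align*}
|\PP_{2t}f(\xbf)|=|\nu_t^\xbf(\PP_tf)|&\le(1+D)\,|\nu_t^\xbf|(\dom)+e^{-t}\big(\PP_t\Psi(\xbf)+\pi(\Psi)\big)\\
&\le C(e^{-ct}+e^{-t})(1+\Psi(\xbf)),
\end{align*}
which is the required estimate.

For (c), integrate the second bound in~\eqref{ineq:drift} against $\pi$. By invariance,
\[
c_0\,\pi(r^\lambda)\le\pi(\Psi)+De<\infty.
\]
The exponent $\lambda\in[\frac3{2h},\frac2h)$ was arbitrary, and $\pi$ does not depend on it, by uniqueness. Smaller positive exponents follow from Jensen's inequality.
\end{proof}

\end{document}
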